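\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[left=1.2in,top=2cm,right=1.2in,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\MC}{\mathrm{Cat}^+_{/\mathcal{C}}}
\newcommand{\Gr}{{\textstyle\int^+_{\mathcal{C}}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*),leftmargin=1.1cm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
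\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The model structure for Grothendieck fibrations]{A direct construction of the model structure for Grothendieck fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moser and Sarazola that the Grothendieck fibrations over a small category $\mathcal{C}$ are the fibrant objects of a combinatorial model structure on marked categories over $\mathcal{C}$. We define the weak equivalences by means of localized comma categories and verify the axioms directly, using only the canonical model structure on $\mathrm{Cat}$ and the small object argument. The Quillen equivalence with the projective model structure on $[\mathcal{C}^{\mathrm{op}},\mathrm{Cat}]$ then follows in a few lines.
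\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck construction \cite{SGA1} translates between two descriptions of a family of categories varying over a small category $\cC$: as a diagram $\cC^\op\to\Cat$, and as a Grothendieck fibration over $\cC$. Up to isomorphism, strict diagrams only produce the fibrations that admit a splitting. Up to equivalence they produce all of them, which suggests expressing the translation in the language of model categories.

Moser and Sarazola do this in \cite{MS}. Following Lurie \cite{HTT}, they work in the category $\MC$ of categories over $\cC$ equipped with a set of marked morphisms, and they call a Grothendieck fibration \emph{cart-marked} when its marked morphisms are exactly the cartesian ones. Their main theorem is the following.

\begin{theoremA}[Moser--Sarazola]\label{thmA}
The category $\MC$ carries a combinatorial model structure such that
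\begin{rome}
\item a map is a cofibration exactly when it is injective on objects,
\item an object is fibrant exactly when it is a cart-marked Grothendieck fibration,
\item a map of fibrant objects is a weak equivalence exactly when it is an equivalence of categories,
\item a map of fibrant objects is a fibration exactly when it is an isofibration.
\end{rome}
\end{theoremA}

They go on to compare this model structure with strict diagrams.

\begin{theoremA}[Moser--Sarazola]\label{thmB}
The marked Grothendieck construction
\[ \Gr\colon[\cC^\op,\Cat]\to\MC \]
has a left adjoint $T$. This adjunction is a Quillen equivalence when the diagram category has the projective model structure and $\MC$ has that of Theorem~\ref{thmA}.
\end{theoremA}

The proof of Theorem~\ref{thmA} in \cite{MS}, which is the only one we know of, applies an existence theorem of Guetta, Moser, Sarazola and Verdugo \cite[Theorem~2.8]{GMSV}. That result rests in turn on Smith's theorem and on the theory of accessible categories. To meet its hypotheses, one introduces five families of anodyne extensions and analyzes their lifting properties, proves that trivial fibrations are stable under pushout along cofibrations, and builds path objects. Theorem~\ref{thmB} then takes a separate study of the unit of the adjunction.

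In this paper we start from the left adjoint instead. Its value $T_cX$ at an object $c\in\cC$ is the comma category $c\downarrow X$ with its marked morphisms inverted, and we \emph{define} a map $f$ to be a weak equivalence if every $T_cf$ is an equivalence of categories. The model category axioms then come from those of $\Cat$, together with a counting argument. Everything else is driven by one observation: if $X$ is a cart-marked Grothendieck fibration, then $T_cX$ is equivalent to the fiber of $X$ over $c$. It follows that the unit $X\to\Gr TX$ is a trivial cofibration for every $X$. Two retract arguments then identify the fibrant objects and the fibrations between them, and Theorem~\ref{thmB} is almost immediate. None of the steps or general theorems listed in the previous paragraph is needed.

The ingredients have earlier sources, and our contribution is the argument that combines them. The adjunction and the description of the trivial fibrations appear in \cite{MS}; we prove both here. Our definition of weak equivalence could also be read off, after the fact, from Theorem~\ref{thmB}. Replacing fibers by localized comma categories goes back to Giraud's left adjoint splitting \cite[Chapter~I, \S2.4]{Giraud}, and simplicial versions of $T$ are studied in \cite[\S3.2.5]{HTT}, \cite{HM} and \cite{Nguyen}. Creating weak equivalences along a left adjoint is the idea behind left-induced model structures \cite{BHKKRS}. Finally, the counting argument and its use follow the method of Bousfield \cite{Bousfield} and Smith (see \cite[\S1]{Beke}), which in this case is short enough to carry out in full.

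A model structure is determined by its cofibrations and fibrant objects \cite[Proposition~E.1.10]{Joyal}, so ours is the one constructed in \cite{MS}. We do not revisit the discrete variant or the comparison with $\infty$-categories given there.

\subsection*{Outline}
Section~\ref{sec:fib} collects elementary facts on Grothendieck fibrations. Section~\ref{sec:adj} constructs the adjunction and computes $T$ on cart-marked Grothendieck fibrations. Theorem~\ref{thmA} is proved in Section~\ref{sec:model}, and Theorem~\ref{thmB} in Section~\ref{sec:QE}.

\section{Cart-marked Grothendieck fibrations}\label{sec:fib}

In this section we set up the terminology and prove two lemmas that involve no homotopy theory. The small category $\cC$ is fixed from now on.

\begin{defn}
A \textbf{marked category over $\cC$} is a small category $X$ with a functor $p\colon X\to\cC$ and a set of \textbf{marked} morphisms that includes the identities. A \textbf{map} is a functor over $\cC$ that preserves marked morphisms. These form the category $\MC$.

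We use the letter $p$ for all projections to $\cC$. A morphism $g$ of $X$ is \textbf{vertical} if $pg$ is an identity. The \textbf{fiber} $X_c$ consists of the objects over $c$ and the vertical morphisms between them.
\end{defn}

Marked categories are the models of a finite limit sketch, and $\MC$ is a slice of their category. It is therefore locally presentable \cite[Chapter~1]{AR}, and in particular complete and cocomplete. Its terminal object is $\cC$ with every morphism marked.

\begin{defn}
A morphism $g\colon x'\to x$ of $X$ is \textbf{cartesian} if the function
\begin{equation}\label{eq:cart}
X(z,x')\to X(z,x)\times_{\cC(pz,px)}\cC(pz,px'),\qquad h\mapsto(gh,ph),
\end{equation}
is bijective for all $z\in X$. We say that $X$ is a \textbf{cart-marked Grothendieck fibration}, or just \textbf{cart-marked}, if its marked morphisms are exactly the cartesian ones and, for each $x\in X$, every $u\colon c\to px$ in $\cC$ has a cartesian lift with target $x$.
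\end{defn}

\begin{rem}\label{rem:cart}
We freely use three standard consequences of the definition \cite[\S3.1.1]{Vistoli}. Cartesian morphisms are closed under composition. The isomorphisms of $X$ are the cartesian morphisms lying over isomorphisms. Two cartesian lifts of the same morphism with the same target differ by a unique vertical isomorphism.

We also note that a functor over $\cC$ which is an equivalence of categories preserves cartesian morphisms. Indeed, full faithfulness gives the bijectivity of \eqref{eq:cart} for all $z$ in the image of the functor, and this bijectivity only depends on the isomorphism class of $z$.
\end{rem}

\begin{lem}\label{lem:retract}
A retract in $\MC$ of a cart-marked object is cart-marked.
\end{lem}

\begin{proof}
Let $i\colon X\to Z$ and $r\colon Z\to X$ be maps with $ri=\id$ and $Z$ cart-marked. If $g$ is marked in $X$, then $ig$ is cartesian. The function \eqref{eq:cart} for $z$ and $g$ is a retract of the one for $iz$ and $ig$, so $g$ is cartesian. Next, every $u\colon c\to px$ has a marked lift with target $x$, obtained by applying $r$ to a marked lift with target $ix$. Consequently, any cartesian morphism $g$ of $X$ can be written as $g'h$ with $g'$ marked and $h$ invertible. Then $ig=(ig')(ih)$ is cartesian, hence marked, and so $g=rig$ is marked.
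\end{proof}

The second lemma is a version of a classical fact; compare \cite[Proposition~3.36]{Vistoli}.

\begin{lem}\label{lem:fiberwise}
A map $f\colon X\to Y$ of cart-marked objects is an equivalence of categories if and only if each $f_c\colon X_c\to Y_c$ is one.
\end{lem}

\begin{proof}
Let $z\in X_c$, and let $x'\to x$ be a cartesian lift of $u\colon c\to px$. The morphisms $z\to x$ over $u$ are in bijection with $X_c(z,x')$. As $f$ preserves cartesian morphisms, the morphisms $fz\to fx$ over $u$ are in compatible bijection with $Y_c(fz,fx')$. Hence $f$ is fully faithful if and only if all $f_c$ are.

If all $f_c$ are essentially surjective, then so is $f$. For the converse, let $y\in Y_c$ and take an isomorphism $\theta\colon y\to fx$. A cartesian lift $g\colon x'\to x$ of $p\theta$ is invertible, and $(fg)^{-1}\theta\colon y\to fx'$ is an isomorphism in $Y_c$.
\end{proof}

\section{The marked Grothendieck construction and its left adjoint}\label{sec:adj}

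This section introduces the weak equivalences and shows that the unit of the adjunction $T\dashv\Gr$ is one. We first define the two functors. For a diagram $F\colon\cC^\op\to\Cat$ and a morphism $u$ of $\cC$, we write $u^*$ for $Fu$.

\begin{defn}
The \textbf{marked Grothendieck construction} $\Gr F$ has as objects the pairs $(c,a)$ with $c\in\cC$ and $a\in Fc$. A morphism $(c,a)\to(d,b)$ is a pair $(u,\psi)$ with $u\colon c\to d$ and $\psi\colon a\to u^*b$, and it is marked when $\psi$ is invertible. Composition is given by $(v,\chi)(u,\psi)=(vu,u^*\chi\circ\psi)$, and $p$ is the first projection.
\end{defn}

The morphisms $(u,\id)$ are cartesian, so $(u,\psi)=(u,\id)(\id,\psi)$ is cartesian exactly when $\psi$ is invertible. Thus $\Gr F$ is cart-marked, and its fiber over $c$ is $Fc$.

\begin{defn}
Let $X\in\MC$ and $c\in\cC$. The comma category $c\downarrow X$ has as objects the pairs $(x,u)$ with $u\colon c\to px$. A morphism $(x,u)\to(x',u')$ is a morphism $g\colon x\to x'$ with $(pg)u=u'$, and it is marked when $g$ is. The \textbf{localized comma category} $T_cX$ is obtained from $c\downarrow X$ by formally inverting the marked morphisms. Precomposition in $\cC$ makes $c\mapsto T_cX$ a diagram $TX$, and this defines a functor $T\colon\MC\to[\cC^\op,\Cat]$.
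\end{defn}

\begin{rem}\label{rem:loc}
The category $T_cX$ has the same objects as $c\downarrow X$, and is generated by the morphisms of $c\downarrow X$ and the inverses of the marked ones. In particular, the naturality of a transformation between functors out of $T_cX$ can be checked on $c\downarrow X$.
\end{rem}

\begin{prop}\label{prop:adj}
The functor $T$ is left adjoint to $\Gr$. In particular, each functor $T_c\colon\MC\to\Cat$ preserves colimits.
\end{prop}

\begin{proof}
A map $X\to\Gr F$ consists of an object $\varphi(x)\in F(px)$ for each $x\in X$ and a morphism $\varphi(g)\colon\varphi(x)\to(pg)^*\varphi(x')$ for each $g\colon x\to x'$, such that
\begin{equation}\label{eq:cocycle}
\varphi(\id)=\id,\qquad \varphi(hg)=(pg)^*\varphi(h)\circ\varphi(g),\qquad \varphi(g)\text{ is invertible for marked }g.
\end{equation}
A natural transformation $TX\Rightarrow F$ consists of functors $\alpha_c\colon c\downarrow X\to Fc$ that are natural in $c$ and invert the marked morphisms.

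Given $\varphi$, we set
\begin{equation}\label{eq:transpose}
\alpha_c(x,u)=u^*\varphi(x),\qquad \alpha_c\bigl(g\colon(x,u)\to(x',(pg)u)\bigr)=u^*\varphi(g).
\end{equation}
This is natural in $c$, and applying $u^*$ to \eqref{eq:cocycle} shows that $\alpha_c$ is a functor inverting the marked morphisms. Given $\alpha$, we define $\varphi$ by the case $u=\id$ of \eqref{eq:transpose}. Naturality of $\alpha$ then gives \eqref{eq:transpose} for all $u$, and \eqref{eq:cocycle} holds because $\alpha_{px}$ is a functor inverting the marked morphisms. These assignments are mutually inverse, and natural in $X$ and $F$.
\end{proof}

The next result is the observation on which the paper rests.

\begin{prop}\label{prop:key}
If $X$ is cart-marked, then the functor $\iota\colon X_c\to T_cX$ given by $x\mapsto(x,\id_c)$ is an equivalence of categories.
\end{prop}

\begin{proof}
For each object $(x,u)$ of $c\downarrow X$, choose a cartesian lift $e_{x,u}\colon\rho(x,u)\to x$ of $u$, taking $e_{x,\id}=\id_x$. For $g\colon(x,u)\to(x',u')$, let $\rho(g)$ be the unique vertical morphism with
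\[ e_{x',u'}\circ\rho(g)=g\circ e_{x,u}. \]
By uniqueness, $\rho$ is a functor $c\downarrow X\to X_c$. If $g$ is marked, then $ge_{x,u}$ and $e_{x',u'}$ are both cartesian lifts of $u'$, so $\rho(g)$ is invertible. Hence $\rho$ descends to a functor $T_cX\to X_c$, and $\rho\iota=\id$. The morphisms $e_{x,u}\colon\iota\rho(x,u)\to(x,u)$ are marked, so by the displayed equation and Remark~\ref{rem:loc} they form a natural isomorphism $\iota\rho\cong\id$ on $T_cX$.
\end{proof}

\begin{defn}\label{def:we}
A map $f$ in $\MC$ is a \textbf{weak equivalence} if $T_cf$ is an equivalence of categories for every $c\in\cC$.
\end{defn}

\begin{cor}\label{cor:key}
The following statements hold.
\begin{rome}
\item A map of cart-marked objects is a weak equivalence if and only if it is an equivalence of categories.
\item For every $F$, the counit $\varepsilon_F\colon T\Gr F\Rightarrow F$ is a level-wise equivalence.
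\item For every $X$, the unit $\eta_X\colon X\to\Gr TX$ is a weak equivalence and is injective on objects.
\end{rome}
\end{cor}

\begin{proof}
As $\iota$ is natural in $X$, (i) follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:fiberwise}. By \eqref{eq:transpose}, the component of $\varepsilon_F$ at $c$ is a retraction of the equivalence $\iota\colon Fc\to T_c\Gr F$, which gives (ii). The triangle identity $\varepsilon_{TX}\circ T\eta_X=\id$ now shows that $T\eta_X$ is a level-wise equivalence. Since $\eta_X(x)=(px,(x,\id))$, this proves (iii).
\end{proof}

\section{Model structure for Grothendieck fibrations}\label{sec:model}

We now prove Theorem~\ref{thmA}, first verifying the axioms and then identifying the fibrant objects. We quote two classical results.
\begin{itemize}[leftmargin=1.1cm]
\item \emph{The canonical model structure} \cite{JT,Rezk}. The injective-on-objects functors, the equivalences and the isofibrations are the cofibrations, weak equivalences and fibrations of a model structure on $\Cat$. Its trivial fibrations are the fully faithful functors that are surjective on objects. Here $f$ is an \textbf{isofibration} if every isomorphism $y\to fx$ is the image of an isomorphism with target $x$.
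\item \emph{The small object argument} \cite[Theorem~2.1.14]{Hovey}. Let $\cJ$ be a set of maps in a locally presentable category. Every map factors as $qj$, where $j$ is a transfinite composite of pushouts of maps in $\cJ$, and $q$ has the right lifting property against~$\cJ$.
\end{itemize}

\begin{defn}\label{def:classes}
A map in $\MC$ is
\begin{rome}
\item a \textbf{cofibration} if it is injective on objects,
\item a \textbf{trivial cofibration} if it is a cofibration and a weak equivalence,
\item a \textbf{fibration} if it has the right lifting property against all trivial cofibrations,
\item a \textbf{marked trivial fibration} if it is surjective on objects, fully faithful, and reflects marked morphisms.
\end{rome}
\end{defn}

Condition (iv) is the right lifting property against the set $\cI$ of maps
\[ \emptyset\to[0],\qquad [0]\sqcup[0]\to[1],\qquad \{0\rightrightarrows1\}\to[1],\qquad [1]\to[1]^\sharp, \]
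taken over $\cC$ in all possible ways. Here $\sharp$ means that all morphisms are marked, and elsewhere only the identities are.

\begin{lem}\label{lem:trivfib}
The following statements hold.
\begin{rome}
\item Every map $f\colon X\to Y$ factors as a cofibration $j\colon X\to Z$ followed by a marked trivial fibration $t\colon Z\to Y$, with $\operatorname{Ob}Z=\operatorname{Ob}X\sqcup\operatorname{Ob}Y$.
\item The cofibrations are the maps with the left lifting property against all marked trivial fibrations.
\item Marked trivial fibrations are weak equivalences.
\end{rome}
\end{lem}

\begin{proof}
For (i), let $t$ be $(f,\id)$ on objects, and put $Z(z,z')=Y(tz,tz')$ with the composition and marking of $Y$. Let $j$ be the inclusion on objects and $f$ on morphisms.

For (ii), a square from a cofibration to a marked trivial fibration $t$ has a diagonal in $\Cat$. This diagonal lies over $\cC$, and it preserves marked morphisms because $t$ reflects them. Conversely, a map with the lifting property is a retract of the cofibration $j$ from (i), and so is injective on objects.

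For (iii), a marked trivial fibration $t\colon X\to Y$ has a section $s$ in $\MC$ by (ii). As $t$ is fully faithful, there is a natural isomorphism $st\cong\id_X$ that $t$ sends to the identity. Its components are vertical, so they define a natural isomorphism on $c\downarrow X$, and hence on $T_cX$ by Remark~\ref{rem:loc}. Thus $T_cs$ and $T_ct$ are inverse equivalences.
\end{proof}

For the other factorization we need a set of generating trivial cofibrations. We take all those of bounded size.

\begin{notation}
Fix an infinite cardinal $\kappa$ such that $\cC$ has at most $\kappa$ morphisms, and call a category \textbf{bounded} if it has at most $\kappa$ morphisms. If $X$ is bounded, then so is $T_cX$, by Remark~\ref{rem:loc}. Let $\cJ$ be a set of representatives for the isomorphism classes of trivial cofibrations between bounded objects. A \textbf{piece} of a map $X\to Y$ is a restriction $X'\to Y'$ of it to bounded subcategories, with the induced markings.
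\end{notation}

\begin{lem}\label{lem:pieces}
Every piece $f_0$ of a weak equivalence $f$ is contained in a piece that is a weak equivalence.
\end{lem}

\begin{proof}
A functor $G$ is an equivalence precisely when it meets all requirements of the following three kinds:
\begin{itemize}[leftmargin=1.1cm]
\item a given object of the target is isomorphic to some $Ga$;
\item for given $a$ and $a'$, a given morphism $Ga\to Ga'$ has a preimage $a\to a'$;
\item two given parallel morphisms with the same image are equal.
\end{itemize}
Both posing a requirement and meeting it involve only finitely many objects, morphisms and equations. Directed colimits in $\Cat$ are computed on the sets of objects and morphisms. So when $G$ is a directed colimit in the arrow category of $\Cat$, each requirement for $G$ comes from some stage, and a requirement posed at one stage is met in $G$ if and only if it is met at a later stage.

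Any family of at most $\kappa$ pieces of $f$ lies in a single piece, and $f$ is the directed union of its pieces $f'$. By Proposition~\ref{prop:adj}, the equivalence $T_cf$ is then the directed colimit of the functors $T_cf'$. Hence each requirement for $T_cf_0$ is met in $T_cf'$ for some piece $f'\supseteq f_0$. There are at most $\kappa$ such requirements as $c$ ranges over $\cC$, so one piece $f_1\supseteq f_0$ serves for all of them.

Repeating this step gives pieces $f_0\subseteq f_1\subseteq f_2\subseteq\cdots$, whose union $f_\omega$ is again a piece. Every requirement for $T_cf_\omega=\operatorname{colim}_nT_cf_n$ comes from some $T_cf_n$ and is met in $T_cf_{n+1}$. Thus $f_\omega$ is a weak equivalence.
\end{proof}

\begin{lem}\label{lem:Jinj}
A weak equivalence $q\colon X\to Y$ with the right lifting property against $\cJ$ is a marked trivial fibration.
\end{lem}

\begin{proof}
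Consider a square from a map $i\colon A\to B$ in $\cI$ to $q$. Since $A$ and $B$ are finite, it factors through a piece $q'\colon X'\to Y'$, which we may take to be a weak equivalence by Lemma~\ref{lem:pieces}. Write $q'=tj$ as in Lemma~\ref{lem:trivfib}(i).
\[
\begin{tikzcd}[column sep=large]
A \arrow[r] \arrow[dd,"i"'] & X' \arrow[r,hook] \arrow[d,"j"'] & X \arrow[dd,"q"] \\
 & Z \arrow[d,"t"] \arrow[ur,dashed,"m"'] & \\
B \arrow[r] \arrow[ur,dashed,"\ell"] & Y' \arrow[r,hook] & Y
\end{tikzcd}
\]
The lift $\ell$ exists because $t$ is a marked trivial fibration. The object $Z$ is bounded and $j$ is a weak equivalence by 2-out-of-3, so $j$ is isomorphic to a map in $\cJ$ and the lift $m$ exists. The composite $m\ell$ is a diagonal for the original square.
\end{proof}

\begin{prop}\label{prop:model}
The weak equivalences, cofibrations and fibrations of Definitions~\ref{def:we} and~\ref{def:classes} form a model structure on $\MC$, cofibrantly generated by $\cI$ and $\cJ$.
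\end{prop}

\begin{proof}
The 2-out-of-3 and retract axioms are immediate. By Lemmas~\ref{lem:trivfib} and~\ref{lem:Jinj}, the maps that are both fibrations and weak equivalences are exactly the marked trivial fibrations. So Lemma~\ref{lem:trivfib} supplies one factorization and one lifting axiom, and the other lifting axiom holds by definition.

Factor a map $f$ as $qj$ by the small object argument for $\cJ$. The map $j$ is a cofibration by Lemma~\ref{lem:trivfib}(ii). It is also a weak equivalence: each $T_c$ preserves colimits and sends the maps in $\cJ$ to trivial cofibrations of $\Cat$, and these are closed under pushout and transfinite composition.

If $f$ is itself a trivial cofibration, then $q$ is a weak equivalence, hence a marked trivial fibration by Lemma~\ref{lem:Jinj}. In that case $f$ lifts against $q$, and so is a retract of $j$. It follows that any map with the right lifting property against $\cJ$ is a fibration. For arbitrary $f$, the factorization $f=qj$ is therefore the remaining one.
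\end{proof}

It remains to recognize the fibrant objects and the fibrations between them. The second half of the next proof adapts a standard argument about Bousfield localizations; compare \cite[Proposition~3.3.16]{Hirschhorn}.

\begin{prop}\label{prop:fibrant}
Every fibrant object is cart-marked. Moreover, if $X$ is cart-marked and $Y$ is fibrant, then a map $f\colon X\to Y$ is a fibration if and only if it is an isofibration.
\end{prop}

\begin{proof}
Let $Y$ be fibrant. The unit $\eta_Y$ is a trivial cofibration by Corollary~\ref{cor:key}(iii), so it has a retraction. Thus $Y$ is a retract of $\Gr TY$, and it is cart-marked by Lemma~\ref{lem:retract}.

Suppose that $f$ is a fibration, and let $\bI$ be the category $\{0\cong1\}$ consisting of a single isomorphism. All isomorphisms of $Y$ are marked, so an isomorphism $y\to fx$ defines a map $\bI^\sharp\to Y$, where $\bI^\sharp$ lies over $\cC$ through $Y$. The inclusion $\{1\}\to\bI^\sharp$ is a trivial cofibration, because $c\downarrow\{1\}\to c\downarrow\bI^\sharp$ is an equivalence of groupoids, and localization leaves groupoids unchanged. Lifting against this inclusion shows that $f$ is an isofibration.

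Suppose conversely that $f$ is an isofibration. Factor it as a trivial cofibration $j\colon X\to Z$ followed by a fibration $q\colon Z\to Y$. Then $Z$ is fibrant, hence cart-marked, and so $j$ is a trivial cofibration of $\Cat$ by Corollary~\ref{cor:key}(i). Lifting $j$ against $f$ in $\Cat$ gives a functor $r\colon Z\to X$ with
\[ rj=\id_X\qquad\text{and}\qquad fr=q. \]
The first equation shows that $r$ is an equivalence, and the second that it lies over $\cC$. By Remark~\ref{rem:cart} it preserves cartesian morphisms, so it is a map in $\MC$. The two equations now exhibit $f$ as a retract of the fibration $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The model structure of Proposition~\ref{prop:model} is combinatorial because $\MC$ is locally presentable, and (i) holds by definition. If $X$ is cart-marked, then $p\colon X\to\cC$ is an isofibration, since cartesian lifts of isomorphisms are invertible. Proposition~\ref{prop:fibrant}, with $Y$ the terminal object, then shows that $X$ is fibrant. The same proposition gives the rest of (ii), as well as (iv). Finally, (iii) is Corollary~\ref{cor:key}(i).
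\end{proof}

\section{The Quillen equivalence}\label{sec:QE}

We finish by deducing Theorem~\ref{thmB}. The weak equivalences and fibrations of the projective model structure on $[\cC^\op,\Cat]$ are the level-wise equivalences and the level-wise isofibrations.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The adjunction is Proposition~\ref{prop:adj}. For any $\alpha\colon F\Rightarrow G$, the map $\Gr\alpha$ has fibrant source and target, and it restricts to $\alpha_c$ on the fibers over $c$. By Lemma~\ref{lem:fiberwise} and Theorem~\ref{thmA}(iii), the functor $\Gr$ therefore preserves weak equivalences.

Let $\alpha$ be a level-wise isofibration, and let $(u,\psi)\colon(c,b)\to(d,\alpha_da)$ be an isomorphism in $\Gr G$. Then $\psi\colon b\to u^*\alpha_da=\alpha_cu^*a$ is the image under $\alpha_c$ of an isomorphism $\psi'$ with target $u^*a$, and $(u,\psi')$ is an isomorphism with target $(d,a)$ lifting $(u,\psi)$. So $\Gr\alpha$ is a fibration by Theorem~\ref{thmA}(iv), and $\Gr$ is right Quillen.

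The transpose of a map $f\colon X\to\Gr F$ is $\varepsilon_F\circ Tf$. By Corollary~\ref{cor:key}(ii), this is a level-wise equivalence exactly when $Tf$ is one, that is, exactly when $f$ is a weak equivalence. This is the defining property of a Quillen equivalence \cite[Definition~1.3.12]{Hovey}.
\end{proof}

\end{document}
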